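\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ld}{\lambda}
\newcommand{\bI}{\bar{I}}
\newcommand{\bO}{\bar{O}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\softO}{\tilde{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\invdag}{\mathbf{Inverse{+}DAG}}
\newcommand{\closure}{\mathbf{SpanClosure}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}

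\title{Finding Flow on Qudits in Deterministic Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In measurement-based quantum computing, a flow specifies an order of measurements together with corrections for their random outcomes. The fastest known algorithms for finding flow on $n$ qubits, or on $n$ qudits of prime dimension, take $\bigO(n^3)$ time unless the numbers of inputs and outputs agree.

We give a deterministic algorithm that finds a flow of minimum depth in $\bigO(n^{2.528})$ time for any numbers of inputs and outputs. Recent bounds on rectangular matrix multiplication lower the exponent to $2.5+\varepsilon$. Given a tree decomposition with bags of size $t$, the algorithm finds the flow in a factored form in $\softO(nt^{1.528})$ time. This is subquadratic for planar graphs and nearly linear for bounded treewidth. The algorithm works in every dimension, including composite ones, to which we extend the algebraic formulation of flow. The same bounds hold for Pauli flow on qubits and for finding a measurement labelling that admits flow.
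\end{abstract}

\section{Introduction}

A computation in the one-way model \cite{RB} consists of single-qudit measurements on a graph state. Each outcome is random, so the computation is only useful if undesired outcomes can be corrected on qudits that are measured later. Flow structures describe such corrections: gflow and Pauli flow do so for qubits \cite{BKMP}, and $\mathbb{F}_d$-flow for qudits of prime dimension $d$ \cite{Booth}. Finding a flow is therefore a basic step in compiling one-way computations and in translating them to circuits.

Flow-finding algorithms usually work backwards from the outputs, one layer at a time, following Mhalla and Perdrix \cite{MP}. On $n$ vertices, this approach first gave running times of $\bigO(n^4)$ for gflow \cite{MP,There} and $\mathbb{F}_d$-flow \cite{Booth}, and $\bigO(n^5)$ for Pauli flow \cite{Simmons}. Mitosek and Backens reduced all three to $\bigO(n^3)$ by means of an algebraic formulation, first for qubits \cite{MBqubit} and then for prime-dimensional qudits \cite{MB}. Backens, Gasse, Mitosek and Raussendorf \cite{BGMR} have since obtained the same bound for gflow when the measurement labels must be found too. Fast matrix multiplication is known to help when there are as many inputs as outputs, because flow-finding then amounts to one inversion and one product. In general, however, there can be linearly many layers, and the linear system for each layer is only known once the previous one has been solved.

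In this work, we break the cubic bound in the general case, deterministically and in the worst case. We also show that the cost of flow-finding is governed by the separators of the graph. Table~\ref{tab} summarises the bounds. For planar graphs, which include two-dimensional cluster states, they are subquadratic and so lie below the cost of dense matrix inversion, even with equal numbers of inputs and outputs. None of our arguments need a field, so the results hold for all $d\ge2$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Graphs & Before \cite{MB,MBqubit,BGMR} & Here, using \cite{ADVXXZ} & Here, using \cite{Uz}\\
\midrule
arbitrary & $\bigO(n^3)$ & $\bigO(n^{2.528})$ & $\bigO(n^{2.5+\varepsilon})$\\
bags of size $t$ & $\bigO(n^3)$ & $\softO(nt^{1.528})$ & $\softO(nt^{1.5+\varepsilon})$\\
planar & $\bigO(n^3)$ & $\softO(n^{1.764})$ & $\bigO(n^{1.75+\varepsilon})$\\
bounded treewidth & $\bigO(n^3)$ & $\softO(n)$ & $\softO(n)$\\
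\bottomrule
\end{tabular}
\caption{Time to find a flow of minimum depth, for any numbers of inputs and outputs. The first row includes writing out the correction matrix. In the other rows our algorithm returns it in factored form, as it can have $\Theta(n^2)$ non-zero entries. The second row assumes a given tree decomposition.}
\label{tab}
\end{table}

The algorithm is one Gaussian elimination whose next pivot column depends on which other columns have become zero. The main observation is that a single pivoting rule, always taking the first non-zero row, has two effects. It lets each column be monitored through one entry, in the manner of the watched literals of satisfiability solvers \cite{Chaff}. It also confines all fill-in to a nested dissection tree \cite{George}, whatever the order of the pivot columns; George and Heath \cite{GH} use a similar property in sparse orthogonal factorisation. As only a few entries are read per step, the row operations can be postponed and performed in batches, as in Sankowski's dynamic matrix inverse \cite{Sankowski}. Vertices of high degree are handled by splitting, an idea from \cite{AY,FLPSW}, and our treatment of zero divisors is related to the Howell form \cite{Howell}. Treewidth has been exploited before for fixed linear systems over finite fields \cite{AY,FLPSW,Solomonik} and for simulating Pauli measurements on graph states \cite{GGKS}. In those problems the system does not depend on an order that has yet to be found.

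Section~\ref{s:back} fixes definitions. Section~\ref{s:alg} extends the algebraic formulation to all dimensions, Section~\ref{s:find} presents the algorithm, and Section~\ref{s:concl} concludes. Proofs and pseudocode are in the appendices.

\section{Background}\label{s:back}

Throughout, $R$ is either the ring $\ZZ_d$ for some $d\ge2$ or a finite field. As in \cite{MB}, we regard $R$ as fixed, so its arithmetic takes constant time. We work on a RAM with words of $\bigO(\log n)$ bits. We write $\delta_i$ for the unit vector at position $i$, and $K_{i,*}$ and $K_{*,j}$ for a row and a column of a matrix $K$.

\subsection{Flow}

\begin{definition}
A \emph{labelled open $R$-graph} $(G,I,O,\ld)$ consists of a symmetric matrix $G\in R^{V\times V}$ with zero diagonal, sets $I,O\subseteq V$ of inputs and outputs, and a label $\ld(v)=(\ld_X(v),\ld_Z(v))\in R^2$ for each $v\in\bO:=V\setminus O$. The two components of each label must generate $R$ as an ideal. The edges are the non-zero entries of $G$. We set $n:=|V|$ and $\bI:=V\setminus I$, and write $A$ and $E$ for the $\bO\times\bI$ submatrices of $G$ and of the identity, respectively.
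\end{definition}

Over a field, the condition on labels says that $\ld(v)\ne(0,0)$.

\begin{definition}\label{d:flow}
A \emph{flow} is a pair $(C,\prec)$ of a matrix $C\in R^{\bI\times\bO}$ and a strict partial order on $\bO$ such that, for all distinct $u,v\in\bO$:
\begin{itemize}
\item[(C)] $((EC)_{v,v},(AC)_{v,v})=\ld(v)$, and
\item[(O)] $((EC)_{u,v},(AC)_{u,v})=(0,0)$ unless $v\prec u$.
\end{itemize}
Its \emph{depth} is the largest number of vertices in a chain of $\prec$.
\end{definition}

Condition (C) is required of every $v\in\bO$, and forces $\ld_X(v)=0$ on measured inputs. For prime $d$, this is the $\mathbb{F}_d$-flow of \cite{Booth}, in the form of \cite[Definition~4.2]{MB}. For $d=2$ it is gflow.

\subsection{Dissections}

In a rooted tree, we count each node as its own ancestor and descendant.

\begin{definition}
For $1\le t\le n$, a \emph{$t$-dissection} of $G$ is a rooted binary tree together with an assignment $v\mapsto x(v)$ of vertices to nodes. Each node receives at most $t$ vertices, and for each edge $vw$, one of $x(v)$ and $x(w)$ is an ancestor of the other. The tree has $\nu\le 2n/t+1$ nodes and $h\le 2+\log_{3/2}(n/t)$ levels.
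\end{definition}

A graph with a $t$-dissection has at most $nth$ edges. The notation $\softO$ hides factors polynomial in $h$. These are polylogarithmic in $n$, and constant if $t=n$. The next lemma is standard.

\begin{lemma}\label{l:diss}
A single node is an $n$-dissection of any graph. A tree decomposition with at most $n$ bags, each of size at most $t$, yields a $t$-dissection in $\softO(nt)$ time. For a planar graph, an $\bigO(\sqrt n)$-dissection can be found in $\bigO(n\log n)$ time.
\end{lemma}

\subsection{Rank-one updates}

Fast matrix multiplication enters our results through one exponent.

\begin{definition}
A number $\mu\in[0,1]$ is \emph{admissible} if there is a deterministic data structure for a $\tau\times\tau$ matrix over $R$, initially zero, with the following costs. Setting it up takes $\bigO(\tau^2)$ time, reading an entry takes $\bigO(\tau^\mu)$ time, and adding the product of a given column vector and row vector takes amortised $\bigO(\tau^{1+\mu})$ time.
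\end{definition}

Storing the matrix explicitly shows that $\mu=1$ is admissible. Smaller values follow from known results.

\begin{lemma}\label{l:mu}
The value $\mu=0.528$ is admissible by \cite{ADVXXZ}. Every $\mu\in(1/2,1]$ is admissible by the preprint \cite{Uz}, and some $\mu<1/2$ is admissible by the preprint \cite{MinMax}.
\end{lemma}

Appendix~\ref{a:aux} proves both lemmata and states the cited bounds.

\section{Algebraic formulation of flow in every dimension}\label{s:alg}

The flow-demand matrix of \cite{MB} divides by a non-zero component of each label. Over $\ZZ_d$, neither component need be invertible, so we use a linear combination of the two.

\begin{definition}
For each $v\in\bO$, fix $\alpha_v,\beta_v\in R$ with $\alpha_v\ld_X(v)+\beta_v\ld_Z(v)=1$. The \emph{flow-demand matrix} $M$ and the \emph{order-demand matrix} $N$ are the $\bO\times\bI$ matrices with rows
\[
M_{v,*}=\alpha_vE_{v,*}+\beta_vA_{v,*},\qquad N_{v,*}=\ld_X(v)A_{v,*}-\ld_Z(v)E_{v,*}.
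\]
\end{definition}

Over a field, take $(\alpha_v,\beta_v)=(\ld_X(v)^{-1},0)$ if $\ld_X(v)\neq0$, and $(0,\ld_Z(v)^{-1})$ otherwise. This recovers the matrices of \cite{MB}, and the following theorem then recovers \cite[Theorem~4.5]{MB}.

\begin{theorem}\label{t:alg}
A labelled open $R$-graph has a flow with order $\prec$ if and only if there is a matrix $C$ such that $MC=\Id$, and $(NC)_{u,v}=0$ unless $v\prec u$. For every such $C$, the pair $(C,\prec)$ is a flow.
\end{theorem}

We call these flows \emph{focused}. Flow-finding over $R$ is thus an instance of the problem $\invdag$ of \cite{MB}: given $M$ and $N$, find a right inverse $C$ of $M$ such that $NC$ is the matrix of a directed acyclic graph.

The usual stabiliser argument \cite{BKMP,Booth} shows that flow still gives determinism in composite dimensions. Let $X$ and $Z$ be the shift and clock operators on $\mathbb{C}^d$, and put $Q_v:=X^{\ld_X(v)}Z^{\ld_Z(v)}$.

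\begin{proposition}\label{p:det}
Let $(C,\prec)$ be a flow over $\ZZ_d$. Measure the non-outputs of the graph state in any order extending $\prec$, each $v$ in an orthonormal basis of the form $\{Q_v^{-m}\ket{\phi_v}\}_{0\le m<d}$. After outcome $m$ on $v$, apply $X^{mc_u}Z^{m(Gc)_u}$ to each unmeasured qudit $u$, where $c$ is $C_{*,v}$ extended by zeroes. Then all sequences of outcomes implement the same linear map, up to a phase.
\end{proposition}

Both results are proved in Appendix~\ref{a:alg}. For composite $d$, we make no claim about a converse of Proposition~\ref{p:det}.

Flow over $\ZZ_d$ cannot be decided one prime at a time. For example, take a triangle with weights $G_{u,v}=1$, $G_{u,o}=2$, $G_{v,o}=3$ over $\ZZ_6$, no inputs, one output $o$, and labels $(0,1)$. Modulo $2$ and modulo $3$, it is a path ending in $o$ and has flow. Over $\ZZ_6$, the last measurement must be corrected by $o$ alone. This requires $2c=1$ or $3c=1$, so there is no flow.

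\section{Flow-finding}\label{s:find}

We describe the order of a flow by sets $\emptyset=D_0\subset D_1\subset\dots\subset D_L=\bO$. The \emph{layers} $D_l\setminus D_{l-1}$ are measured in order of decreasing $l$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\mu$ be admissible. There is a deterministic algorithm which, given a labelled open $R$-graph and a $t$-dissection, does the following.
\begin{itemize}
\item[(a)] In $\softO(nt^{1+\mu})$ time, it either reports that there is no flow, or returns the layers of a focused flow $(C,\prec)$ whose depth is minimum among all flows. It also returns a \emph{record} of size $\softO(nt)$, from which any one column of $C$ and of $NC$ can be computed in $\softO(nt)$ time.
\item[(b)] In a further $\softO(n^2t^{\mu})$ time, it writes out $C$ and $NC$ in full.
\end{itemize}
In particular, flow-finding on arbitrary graphs takes $\bigO(n^{2+\mu})$ time, and so does $\invdag$ for arbitrary matrices with at most $n$ rows and columns.
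\end{theorem}

Table~\ref{tab} follows from Lemmata~\ref{l:diss} and~\ref{l:mu}, using \cite{Bodlaender} to find a tree decomposition when the treewidth is bounded. The last claim of Lemma~\ref{l:mu} takes the general exponent slightly below $2.5$. Without any fast matrix multiplication, part (a) still takes only $\softO(nt^2)$ time.

Part (b) cannot be subquadratic, even on paths. Take the path $1,\dots,n$ with unit weights, labels $(0,1)$, $I=\{1\}$ and $O=\{n\}$, so that we may take $M=A$. Column $v$ of the unique inverse of $M$ is non-zero at $v+1,v+3,\dots$, which gives $\Theta(n^2)$ non-zero entries. However, the explicit matrix is not needed to run the computation.

\begin{corollary}\label{c:run}
Let $d$ be prime. Given the record, all the corrections of Proposition~\ref{p:det} can be computed in $\softO(nt)$ total time as the outcomes arrive, the correction on each qudit being available before that qudit is measured.
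\end{corollary}

The method also covers the problems of \cite{MBqubit} and \cite{BGMR}.

\begin{corollary}\label{c:ext}
The bounds of Theorem~\ref{t:main} also hold for:
\begin{itemize}
\item[(i)] finding a Pauli flow on qubits, with the depth of the graph $NC$ minimum among focused Pauli flows, and
\item[(ii)] given an open $R$-graph and a set of permitted labels for each non-output, finding a permitted labelling and a flow, with depth minimum over all permitted labellings.
\end{itemize}
\end{corollary}

The algorithm of \cite{BGMR} additionally accepts constraints on the order, which we do not consider. We now outline the proofs; the details are in Appendices~\ref{a:code}--\ref{a:main}.

\subsection{Reduction to a closure problem}

All the problems above reduce to the following one.

\begin{quote}
$\closure$\\
\textbf{Input:} A matrix $T^0$ over $R$, and pairwise disjoint sets of its columns: a set $\cK$ and, for each $v\in\bO$, a set $\cA_v$ of \emph{test columns} and a set $\cB_v$. For $D\subseteq\bO$, let $S(D)$ be the span of the columns in $\cK\cup\bigcup_{u\in D}\cB_u$.\\
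\textbf{Output:} The layers of the increasing sequence given by $D_0=\emptyset$ and
\[
D_l=\{v\mid\text{some column in }\cA_v\text{ lies in }S(D_{l-1})\},
\]
and for each $v\in D_l\setminus D_{l-1}$ one such column.
\end{quote}

For $\invdag$, the rows of $T^0$ are labelled $(v,1)$ and $(v,2)$ for $v\in\bO$. The set $\cK$ consists of the columns of $K:=\left[\begin{smallmatrix}M\\N\end{smallmatrix}\right]$. The sets $\cA_v$ and $\cB_v$ contain the single columns $a_v:=\delta_{(v,1)}$ and $b_v:=\delta_{(v,2)}$, respectively. Then
\begin{equation}\label{e:member}
a_v\in S(D)\iff \text{there is a vector $c$ with $Mc=\delta_v$ and $Nc$ supported on $D$.}
\end{equation}
So the sets $D_l$ are those of the layer-by-layer method \cite{MP}.

\begin{lemma}\label{l:greedy}
There is a solution $C$ of $\invdag$ for which all paths of $NC$ have at most $L$ vertices if and only if $D_L=\bO$. In that case, one is obtained by taking, for each $v\in D_l\setminus D_{l-1}$, any vector $c$ as in \eqref{e:member} with $D=D_{l-1}$ as column $v$.
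\end{lemma}

To use the dissection, we ask for the non-zero entries of each column to lie on one path to the root.

\begin{definition}
A \emph{layout of width $\tau$} of a matrix assigns its rows and columns to the nodes of a rooted tree, at most $\tau$ rows and $\tau$ columns to each node, such that entry $(i,j)$ is zero unless the node of row $i$ is an ancestor of the node of column $j$.
\end{definition}

A column of $K$ may have entries in many branches of the dissection. We therefore cut it into pieces and tie the pieces together with auxiliary rows. Call an $\bO\times\bI$ matrix \emph{local} if its $(v,w)$ entry vanishes unless $v=w$ or $vw$ is an edge. The matrices $E$, $A$, $M$ and $N$ are all local.

\begin{lemma}\label{l:layout}
Consider an instance of $\closure$ with rows $\bO\times\{1,2\}$, in which $\cK$ consists of the columns of two stacked local matrices. Suppose each $\cA_v\cup\cB_v$ consists of $\bigO(1)$ columns supported on $\{(v,1),(v,2)\}$. Given a $t$-dissection, one can construct in $\softO(nt)$ time an instance with the same output and a layout of width $\bigO(th)$ on the tree of the dissection.
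\end{lemma}

\subsection{Elimination with watched entries}

Suppose for now that $R$ is a field. We maintain a matrix $T$, obtained from $T^0$ by row operations, in which a column is zero exactly when the original column lies in the current span. To add a column to the span, we pivot on its first non-zero entry and then clear the pivot row. Rows are ordered from the leaves of the tree to its root.

Each such step multiplies $T$ by a lower triangular matrix. Hence the first non-zero entry of any column can only move down. Each test column \emph{watches} that entry, and is looked at again only when the pivot falls in the watched row. Over the whole run, each of its entries is read a constant number of times, even if there are $n$ layers.

Moreover, the pivot row is a deepest non-zero row of its column, so it is only added to rows at its own node or above. The layout is therefore preserved, and each step is a rank-one update of a known block. Over $\ZZ_{p^e}$, we insert a column $g$ in $e$ steps, as $p^{e-1}g,\dots,pg,g$, and multiply the pivot row by $p$ instead of clearing it. Both properties survive this change.

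\begin{theorem}\label{t:closure}
Let $\mu$ be admissible. Given a layout of width $\tau$ on a tree with $\nu$ nodes and $h$ levels, $\closure$ can be solved deterministically in $\bigO(\nu h^2\tau^{2+\mu})$ time.
\end{theorem}

With $\nu=\bigO(n/t)$ and $\tau=\bigO(th)$, this is $\softO(nt^{1+\mu})$. The record in Theorem~\ref{t:main} is the list of pivot rows, and the correction matrix is recovered from it by back substitution.

\section{Conclusions and future directions}\label{s:concl}

We have shown that flow of minimum depth can be found deterministically in subcubic time, in every dimension and for any numbers of inputs and outputs. On graphs with small separators, a flow can be found and used in less time than it may take to write down its correction matrix.

A gap remains for general graphs. Flow-finding over a field is at least as hard as matrix inversion \cite{MB}, and the exponent of matrix multiplication is at most $9/4$ by \cite{OpenAI}. Our general exponent is about $5/2$, so for dense graphs with $|I|=|O|$, the inversion method of \cite{MB} remains faster. We do not know whether a deterministic algorithm can match it for all graphs.

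It would also be natural to replace treewidth by rank-width, which is invariant under local complementation and so is better suited to flow-preserving rewriting. Finally, our bounds are asymptotic and we have not implemented the algorithm. The case $\mu=1$, which uses only elementary row operations, is the obvious candidate for an implementation.

\appendix

\section{Proofs regarding the algebraic formulation}\label{a:alg}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
For $u\in\bO$, the matrix
\[
\Phi_u:=\begin{pmatrix}\alpha_u&\beta_u\\-\ld_Z(u)&\ld_X(u)\end{pmatrix}
\]
has determinant $1$ and maps $\ld(u)$ to $(1,0)$. For any $C$, it maps $((EC)_{u,v},(AC)_{u,v})$ to $((MC)_{u,v},(NC)_{u,v})$. Call an $\bO\times\bO$ matrix \emph{causal} if its $(u,v)$ entry vanishes unless $v\prec u$. Since each $\Phi_u$ is invertible, $(C,\prec)$ is a flow if and only if both $MC-\Id$ and $NC$ are causal. This proves the `if' direction and the last claim.

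Conversely, let $(C,\prec)$ be a flow and write $MC=\Id+B$. Causal matrices are closed under sums and products because $\prec$ is transitive, and they are nilpotent because $\prec$ is a strict order on a finite set. Hence $C':=C\sum_{i\ge0}(-B)^i$ is well defined, $MC'=\Id$, and $NC'$ is causal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:det}]
The graph state $\ket\Psi$ is obtained by applying $CZ^{G_{u,w}}$ along each edge to an input state on $I$ and $X$-invariant states on $\bI$. In every dimension, $CZ_{u,w}X_w=X_wZ_uCZ_{u,w}$. So $X_w\prod_uZ_u^{G_{u,w}}$ fixes $\ket\Psi$ for each $w\in\bI$. Taking products, $P:=\bigotimes_uX^{c_u}Z^{(Gc)_u}$ fixes $\ket\Psi$ up to a phase that does not depend on the input.

By (C) and (O), we have $P=Q_v\otimes P'$, where $P'$ acts non-trivially only on outputs and on successors of $v$. The correction is $(P')^m$ up to a phase. Assume inductively that the state before measuring $v$ is, up to a phase, the state $\ket{\Psi'}$ obtained by applying $\bra{\phi_u}$ to every earlier qudit $u$. As $P$ is trivial on those qudits, it fixes $\ket{\Psi'}$ up to the same phase as before. After outcome $m$ and its correction, the state is
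\[
(P')^m\bra{\phi_v}Q_v^m\ket{\Psi'}=\bra{\phi_v}P^m\ket{\Psi'},
\]
which equals $\langle\phi_v\ket{\Psi'}$ up to a phase independent of the input. This completes the induction.
\end{proof}

\section{Pseudocode}\label{a:code}

By the Chinese remainder theorem, $R$ is a product of a constant number of \emph{factors}, each a field or a ring $\ZZ_{p^e}$. A vector lies in a span over $R$ if and only if it does so over every factor. Each factor has its own copy of $T$, of the watched rows and of the record, and \textsc{Insert} is run in each of them.

For a factor $F=\ZZ_{p^e}$, set $\pi:=p$. For a field $F$, set $\pi:=0$ and $e:=1$, with $\pi^0=1$. Let $J:=\{y\in F\mid\pi y=0\}$. In both cases:
\begin{itemize}
\item $\pi^e=0$ and $|F|=|J|^e$, and
\item every non-zero element of $J$ generates the ideal $J$ and has annihilator $\pi F$.
\end{itemize}
Order the rows so that those at any node come after those at all its proper descendants.

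\begin{algorithm}[ht]
\caption{Solving $\closure$}\label{algo}
\begin{algorithmic}[1]
\Procedure{Closure}{}
\State $T\gets T^0$; each test column watches its first non-zero row, or is marked if it is zero
\State \Call{Insert}{$j$} for each $j\in\cK$ \Comment{Round $0$}
\For{$l=1,2,\dots$} \Comment{Round $l$}
\State $Y\gets\{v\notin D_{l-1}\mid\text{some column in $\cA_v$ is marked in every factor}\}$
\State \textbf{if} $Y=\emptyset$ \textbf{then return}
\State output $Y$ as the layer $D_l\setminus D_{l-1}$, with one such column for each $v\in Y$
\State \Call{Insert}{$j$} for each $j\in\bigcup_{u\in Y}\cB_u$
\EndFor
\EndProcedure
\Statex
\Procedure{Insert}{$j$}
\For{$r=e-1,\dots,0$} \Comment{One \emph{pass}}
\State $y\gets\pi^rT_{*,j}$
\If{$y\ne0$} \Comment{A \emph{pivot}}
\State $i\gets$ the first row with $y_i\ne0$
\State choose $\theta$ with $y=y_i\theta$, $\theta_i=1$, and $\theta_k=0$ whenever $y_k=0$\label{ln:theta}
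\State $\rho\gets T_{i,*}$; append $(j,r,\rho)$ to the record
\State $T\gets T-(\theta-\pi\delta_i)\rho$\label{ln:update}
\For{each test column watching row $i$}
\State watch its first non-zero row from $i$ onwards, or mark it if there is none
\EndFor
\EndIf
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\section{Proving the closure theorem}\label{a:closure}

Fix a factor $F$. We say that a pass of Algorithm~\ref{algo} \emph{processes} the vector $g:=\pi^rT^0_{*,j}$. Let $S$ be the span of all vectors processed so far.

\begin{lemma}\label{l:kernel}
Line~\ref{ln:theta} is always possible. After each pass, $T=\Lambda T^0$ for a lower triangular matrix $\Lambda$ with $\ker\Lambda=S$. Each row is the pivot row at most $e$ times.
\end{lemma}

\begin{proof}
Initially $\Lambda=\Id$ and $S=0$. Consider a pass processing $g$, so that $y=\Lambda g$. We have $\pi g\in S$, since $\pi g$ is either zero or the vector processed in the previous pass. Thus $\pi y=0$, that is, all entries of $y$ lie in $J$.

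If $y=0$, then $g\in S$ and nothing changes. Otherwise $y_i$ generates $J$, so $\theta$ exists. Line~\ref{ln:update} multiplies $T$ on the left by the lower triangular matrix $U:=\Id-(\theta-\pi\delta_i)\delta_i^T$. This matrix acts by
\[
(Uz)_i=\pi z_i,\qquad (Uz)_k=z_k-\theta_kz_i\quad(k\ne i).
\]
So $Uz=0$ if and only if $z_i\in J$ and $z=z_i\theta$. In other words, $\ker U=J\theta=Fy$. It follows that
\[
\ker(U\Lambda)=\{z\mid\Lambda z\in F\Lambda g\}=S+Fg,
\]
as required.

For the last claim, number the rows $1,2,\dots$. Let $\sigma_k$ be the size of the image of the map given by the first $k$ rows of $\Lambda$, with $\sigma_0=1$. Then $\sigma_k/\sigma_{k-1}\ge1$ at all times, and initially this ratio is $|F|=|J|^e$.

A pivot in row $i$ leaves $\sigma_k$ unchanged for $k<i$. For $k\ge i$, the new image is obtained from the old one by applying the leading $k\times k$ block of $U$. By the computation above, the kernel of this block is generated by $(y_1,\dots,y_k)$ and has $|J|$ elements. It lies in the old image because $y=\Lambda g$. So $\sigma_k$ is divided by $|J|$. Hence the ratio $\sigma_i/\sigma_{i-1}$ is divided by $|J|$ at every pivot in row $i$, and is unaffected by other pivots. There are therefore at most $e$ pivots in row $i$.
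\end{proof}

For a node $x$, let $\Up(x)$ be the set of rows at ancestors of $x$, and $\Down(x)$ the set of columns at descendants of $x$.

\begin{lemma}\label{l:struct}
After each pass, the layout of $T^0$ is also a layout of $T$, and each test column either watches its first non-zero row, or is zero and marked. For a pivot in a row at node $x$, the update in line~\ref{ln:update} is supported on $\Up(x)\times\Down(x)$.
\end{lemma}

\begin{proof}
Suppose the first two claims hold before a pivot in a row $i$ at node $x$. By the layout, the non-zero entries of $y$ lie at nodes on a single path to the root. Row $i$ is the first of them, so by the ordering of the rows, they all lie in $\Up(x)$. The same then holds for $\theta-\pi\delta_i$. Again by the layout, $\rho$ is supported on $\Down(x)$. The layout permits every entry of $\Up(x)\times\Down(x)$ to be non-zero, so it is preserved.

The update does not change any row before $i$. Hence a column that watches an earlier row keeps its first non-zero row. A column that is marked, or watches a later row, is zero in row $i$ and does not change at all. A column that watches row $i$ remains zero before row $i$, and is rescanned from there.
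\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closure}]
At the start of round $l\ge1$, we have $S=S(D_{l-1})$ in each factor, by induction. By Lemmata~\ref{l:kernel} and~\ref{l:struct}, a test column is marked in every factor exactly when it lies in $S(D_{l-1})$. So the output is correct.

For the running time, we keep a list of the columns watching each row, and put $v$ in a queue for the next round when one of its test columns receives its last mark. It remains to implement $T$. We store it as
\[
T=T^0+\sum_x\Delta_x,
\]
where $\Delta_x$ is the sum of the updates whose pivot row is at node $x$. By Lemma~\ref{l:struct}, $\Delta_x$ is supported on $\Up(x)\times\Down(x)$. Cut it into \emph{tiles}, one for each pair of an ancestor and a descendant of $x$. Pad each tile to size $\tau\times\tau$ and hold it in the data structure for the exponent $\mu$. Let $\nu_x$ be the number of descendants of $x$, so that $\sum_x\nu_x\le\nu h$.

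\emph{Updates.} There are at most $\sum_xh\nu_x\le\nu h^2$ tiles. By Lemma~\ref{l:kernel}, each receives at most $e\tau$ rank-one updates. Set-up and updates thus cost $\bigO(\nu h^2\tau^{2+\mu})$ in total.

\emph{Reads.} An entry $(i,j)$ can be non-zero in $\Delta_x$ only if $x$ lies on the path between the nodes of $i$ and $j$. So reading an entry of $T$ takes $\bigO(h\tau^\mu)$ time. We read only entries that the layout permits to be non-zero, and each column has at most $h\tau$ of these. There are three kinds of reads.
\begin{itemize}
\item Each of the at most $\nu\tau$ columns is inserted at most once. The vectors $y$ therefore need at most $e\nu h\tau^2$ reads.
\item At node $x$ there are at most $e\tau$ pivots, each with a row $\rho$ of at most $\tau\nu_x$ entries. These need at most $e\nu h\tau^2$ reads in total.
\item An entry of a test column is read once when the scan first reaches it, and afterwards only following a pivot in its row. This gives at most $(e+1)\nu h\tau^2$ reads.
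\end{itemize}
The reads cost $\bigO(\nu h^2\tau^{2+\mu})$ in total, which also covers the bookkeeping. The second item shows in addition that the record has size $\bigO(\nu h\tau^2)$.
\end{proof}

\section{Proving the flow-finding results}\label{a:main}

\subsection{The reduction}

\begin{proof}[Proof of Lemma~\ref{l:greedy}]
Let $C$ be a solution, and draw an arc from $v$ to $u$ whenever $(NC)_{u,v}\ne0$. We show by induction on $l\ge1$ that if all paths starting at $v$ have at most $l$ vertices, then $v\in D_l$. The vector $NC_{*,v}$ is supported on the out-neighbours of $v$. There are none if $l=1$, and otherwise they lie in $D_{l-1}$ by induction. So $v\in D_l$ by \eqref{e:member}.

Conversely, suppose $D_L=\bO$ and choose the columns as in the statement. Then $MC=\Id$, and every arc leads to a layer of smaller index. So $NC$ is acyclic and its paths have at most $L$ vertices.
\end{proof}

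\begin{proof}[Proof of Lemma~\ref{l:layout}]
Let $K$ be the stacked matrix. Assign the rows $(v,1)$ and $(v,2)$, and the columns in $\cA_v\cup\cB_v$, to the node $x(v)$.

For $w\in\bI$, replace the column $K_{*,w}$ by \emph{pieces} $k_{w,y}$, one for each descendant $y$ of $x(w)$, with $k_{w,y}$ assigned to $y$. The piece $k_{w,y}$ takes the entries of $K_{*,w}$ in the rows at $y$. The piece $k_{w,x(w)}$ also takes those in the rows at proper ancestors of $x(w)$. By locality and the definition of a dissection, every non-zero entry goes to exactly one piece.

For each proper descendant $y$ of $x(w)$, with parent $y'$, add an \emph{auxiliary row} and assign it to $y'$. It has entry $1$ in $k_{w,y}$, entry $-1$ in $k_{w,y'}$, and zeroes elsewhere.

All non-zero entries of a column now lie at ancestors of its node. At most $th$ vertices are assigned to the ancestors of any node. So each node receives at most $th$ pieces, at most $2th$ auxiliary rows, and $\bigO(t)$ other rows and columns. We thus have a layout of width $\tau=\bigO(th)$, which can be written down in $\bigO(\nu h\tau^2)=\softO(nt)$ time.

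A linear combination of the pieces vanishes on all auxiliary rows if and only if, for each $w$, all the pieces $k_{w,y}$ have the same coefficient $c_w$. In that case, it equals $Kc$ on the original rows. The columns in $\cA_v$ and $\cB_v$ vanish on the auxiliary rows. So a test column lies in $S(D)$ in the new instance if and only if it does so in the old one.
\end{proof}

\subsection{Recovering the corrections}

Run Algorithm~\ref{algo} on the instance that Lemma~\ref{l:layout} produces from $\invdag$, and suppose that the layers exhaust $\bO$. We work in one factor $F$ at a time; the results are combined by Chinese remaindering.

Let the record be $(j_s,r_s,\rho_s)$ for $s=1,\dots,H$. Put $g_s:=\pi^{r_s}T^0_{*,j_s}$ and $S_s:=Fg_1+\dots+Fg_s$. Passes without a pivot do not change $S$, so $S_s$ is the value of $S$ after pivot $s$. Let $\gamma_s:=\pi^{r_s}(\rho_s)_{j_s}$, which is the pivot entry $y_i$ and thus a non-zero element of $J$.

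Given a vector $z$ indexed by the columns of $T^0$, \emph{back substitution} performs the following step for $s=H,\dots,1$:
\begin{equation}\label{e:back}
\text{choose $\kappa$ with }\kappa\gamma_s=\rho_sz,\qquad z\gets z-\kappa\pi^{r_s}\delta_{j_s}.
\end{equation}
We choose $\kappa$ by a fixed rule, with $\kappa=0$ if $\rho_sz=0$.

\begin{lemma}\label{l:back}
Let $v\in D_l\setminus D_{l-1}$. Back substitution from $z=\delta_{a_v}$ is always possible, and the steps for pivots made in rounds $l,l+1,\dots$ leave $z$ unchanged. Define $c\in F^{\bI}$ by letting $-c_w$ be the final entry of $z$ at $k_{w,x(w)}$. Then $Mc=\delta_v$ and $(Nc)_u=z_{b_u}$ for all $u\in\bO$, and $Nc$ is supported on $D_{l-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:kernel}, $\rho_s=\varphi_sT^0$, where $\varphi_s$ is a row of $\Lambda$ just before pivot $s$. So $\varphi_s$ vanishes on $S_{s-1}$, and $\varphi_sg_s=\gamma_s$.

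Let $s_0$ be the number of pivots made before round $l$, so that $a_v\in S(D_{l-1})=S_{s_0}$. For $s>s_0$, we have $\rho_s\delta_{a_v}=\varphi_sa_v=0$, and the step does nothing.

For $s\le s_0$, we claim that $T^0z\in S_s$ before step $s$. This holds for $s=s_0$. If it holds for $s$, then $T^0z\in\kappa'g_s+S_{s-1}$ for some $\kappa'$. Applying $\varphi_s$ gives $\rho_sz=\kappa'\gamma_s$, so a suitable $\kappa$ exists. Any such $\kappa$ satisfies $\kappa-\kappa'\in\pi F$, and $\pi g_s\in S_{s-1}$ as in the proof of Lemma~\ref{l:kernel}. Hence $T^0z-\kappa g_s\in S_{s-1}$, which is the claim for $s-1$.

At the end, $T^0z=0$. Apart from $z_{a_v}=1$, the vector $z$ is supported on pieces and on columns $b_u$ with $u\in D_{l-1}$. The auxiliary rows force all pieces of $w$ to have coefficient $-c_w$. The rows $(u,1)$ then give $\delta_v-Mc=0$, and the rows $(u,2)$ give $z_{b_u}-(Nc)_u=0$.
\end{proof}

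\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) By Theorem~\ref{t:alg} and Lemma~\ref{l:greedy}, there is a flow of depth at most $L$ if and only if $D_L=\bO$. By Lemma~\ref{l:layout} and Theorem~\ref{t:closure}, with $\nu=\bigO(n/t)$ and $\tau=\bigO(th)$, the layers are found in $\softO(nt^{1+\mu})$ time. The record has size $\bigO(\nu h\tau^2)=\softO(nt)$. Lemma~\ref{l:back} supplies the columns required by Lemma~\ref{l:greedy}, and one back substitution takes time linear in the size of the record.

(b) We run the back substitutions for all $v\in\bO$ together. Let $z^{(v)}$ be the current vector for $v$, and maintain the $H\times\bO$ matrix $W_{s,v}:=\rho_sz^{(v)}$. Its initial entries can be read from the record.

Step $s$ reads row $s$ of $W$ and computes the row vector $(\kappa^{(v)})_v$ of coefficients in \eqref{e:back}. It then subtracts from $W$ the product of the column vector $(\pi^{r_s}(\rho_{s'})_{j_s})_{s'}$ with this row vector. By the layout, the column vector is supported on pivots $s'$ whose rows are at ancestors of the node of $j_s$.

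Group the rows of $W$ by the node of their pivot row, so that each group has at most $e\tau$ rows. Hold the changes to each group in at most $e\lceil n/\tau\rceil$ tiles of size $\tau\times\tau$. Setting these up takes $\bigO(\nu\tau(n+\tau))=\softO(n^2)$ time. Each step makes at most $n$ reads and at most $eh\lceil n/\tau\rceil$ tile updates, at an amortised cost of $\bigO(h(n+\tau)\tau^\mu)=\softO(nt^\mu)$. There are $H\le e\nu\tau=\softO(n)$ steps, so the total is $\softO(n^2t^\mu)$.

For the last claim, use a tree with one node. Any matrix has a layout on this tree, so no graph or locality assumption is needed, and $h=\nu=1$ and $\tau=\bigO(n)$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{c:run}]
Let $m\in\ZZ_d^{\bO}$ be the vector of outcomes. Up to a phase, the accumulated correction on a non-output $u$ is a Pauli operator with exponents $\sum_{v\ne u}m_v((EC)_{u,v},(AC)_{u,v})$. The matrix $\Phi_u$ maps this pair to $(0,(NCm)_u)$, so the pair equals $(NCm)_u\cdot(-\beta_u,\alpha_u)$. On an output $o$, the exponents are $((Cm)_o,(GCm)_o)$, with $Cm$ extended by zeroes. As $G$ has $\softO(nt)$ edges, it suffices to compute each $(NCm)_u$ before $u$ is measured, and $Cm$ at the end.

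Over a field, \eqref{e:back} is linear in $z$. So a single back substitution from $\sum_vm_v\delta_{a_v}$ gives both $Cm$ and $NCm$. It treats the rounds in the order $L,\dots,1,0$. For $v\in D_l$ and a pivot $s$ in round $l$ or later, we have $(\rho_s)_{a_v}=0$ by the proof of Lemma~\ref{l:back}. Hence the steps for round $l$ need only the outcomes of the layers with index greater than $l$, and the other outcomes can be entered into $z$ later.

For $u\in D_l\setminus D_{l-1}$, the column $b_u$ is inserted in round $l$, so no later step of the back substitution changes $z_{b_u}$. Thus $(NCm)_u=z_{b_u}$ is known before layer $l$ is measured.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ext}]
(i) A labelled open graph has Pauli flow if and only if it has focused Pauli flow \cite{Simmons}. By \cite[Theorem~3.1]{MBqubit}, the correction matrices of focused Pauli flows are exactly the solutions of $\invdag$ for two matrices over $\mathbb{F}_2$. Row $v$ of each of these matrices is one of $0$, $E_{v,*}$, $A_{v,*}$ and $A_{v,*}+E_{v,*}$, depending on the label of $v$. Both matrices are therefore local. Locality is the only property of $M$ and $N$ used to solve $\invdag$ in the proof of Theorem~\ref{t:main}.

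(ii) Let $\cK$ consist of the columns of $\left[\begin{smallmatrix}E\\A\end{smallmatrix}\right]$, and let $\cB_v$ consist of $\delta_{(v,1)}$ and $\delta_{(v,2)}$. Let $\cA_v$ contain the column $a\delta_{(v,1)}+b\delta_{(v,2)}$ for each permitted label $(a,b)$ of $v$. There are at most $|R|^2$ of these, so Lemma~\ref{l:layout} and Theorem~\ref{t:closure} apply.

For $v\notin D$, the column for $(a,b)$ lies in $S(D)$ if and only if there is a vector $c$ such that $((Ec)_u,(Ac)_u)$ equals $(a,b)$ for $u=v$ and vanishes for all $u\notin D\cup\{v\}$. Suppose some permitted labelling has a flow. Induction on $l$, as in Lemma~\ref{l:greedy}, shows that $v\in D_l$ whenever all chains starting at $v$ have at most $l$ vertices. So $D_L=\bO$ for $L$ the depth of that flow.

Conversely, if $D_L=\bO$, give each $v$ the label of the test column that is output for it. The corresponding vectors $c$ are the columns of a flow of depth at most $L$. This labelling is therefore optimal, and we apply Theorem~\ref{t:main} to it.
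\end{proof}

\section{Proofs regarding dissections and updates}\label{a:aux}

\begin{proof}[Proof of Lemma~\ref{l:diss}]
The first claim is immediate. For the others, we build a tree recursively for a vertex set $W$, starting with $W=V$. If $|W|\le t$, it becomes a leaf. Otherwise, find a separator of at most $t$ vertices that splits the rest of $W$ into two parts of size at most $2|W|/3$, with no edges between them. Enlarge the separator arbitrarily within $W$ to exactly $t$ vertices, assign it to the current node, and recurse on what remains of the two parts. There are at most $n/t$ inner nodes, and a set at depth $i$ has at most $(2/3)^in$ vertices. This gives the bounds on $\nu$ and $h$.

For a planar graph, such a separator of size at most $\sqrt{8|W|}$ can be found in linear time \cite{LT}. Given a tree decomposition, a traversal of its tree finds a bag whose removal leaves components of size at most $|W|/2$. These can be grouped greedily into two parts of size at most $2|W|/3$. Before recursing on a part $W'$, restrict the bags to $W'$ and contract each bag that is contained in its parent. This leaves at most $|W'|+1$ bags, so each level of the recursion takes $\bigO(nt)$ time.
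\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mu}]
Let $\omega(k)$ be the exponent of multiplying a $\tau\times\tau^k$ matrix by a $\tau^k\times\tau$ matrix in characteristic zero. It is attained, up to any $\varepsilon>0$, by recursively applying a fixed bilinear algorithm over $\mathbb{Q}$ \cite[Chapter~15]{BCS}. After clearing denominators, such an algorithm multiplies integer matrices with bounded entries using numbers of $\bigO(\log\tau)$ bits. A product over $R$ reduces to a constant number of such integer products. So it takes $\bigO(\tau^{\omega(k)+\varepsilon})$ time.

Suppose $\omega(\mu)<1+2\mu$. Following \cite{Sankowski}, keep an explicit matrix and a list of fewer than $\lceil\tau^\mu\rceil$ pending updates. A read takes $\bigO(\tau^\mu)$ time. When the list is full, add it to the explicit matrix using one rectangular product. This takes $\bigO(\tau^{1+2\mu})$ time, or $\bigO(\tau^{1+\mu})$ per update. Hence $\mu$ is admissible.

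Cutting into blocks gives $\omega(k+k')\le\omega(k)+k'$. By \cite[Table~1]{ADVXXZ}, $\omega(0.5275)\le2.055$, so $\omega(0.528)\le2.0555<1+2\cdot0.528$. By \cite{Uz}, $\omega(1/2)=2$, so $\omega(\mu)\le3/2+\mu<1+2\mu$ for all $\mu>1/2$.

For the last claim, we use the following case of \cite[Theorem~1.3]{MinMax}. There is a $\sigma>0$ such that two $0/1$ matrices of shapes $\tau\times\tau^{1/2}$ and $\tau^{1/2}\times\tau$ can be preprocessed deterministically in $\bigO(\tau^{2-\sigma})$ time, after which any entry of their integer product can be read in $\bigO(\tau^{0.1})$ time. By writing entries in binary, the same holds over $R$.

We may assume $\sigma\le0.01$; put $\mu:=(1-\sigma)/2\ge0.495$. Preprocess each completed batch of $\lceil\tau^\mu\rceil$ updates, padded with zeroes, at a cost of $\bigO(\tau^{2-\sigma-\mu})=\bigO(\tau^{1+\mu})$ per update. After every $\lceil\tau^{0.6}\rceil$ updates, add all pending updates to the explicit matrix and discard the batches. As $\omega(0.6)<2.093$ by \cite[Table~1]{ADVXXZ}, this costs $\bigO(\tau^{1.493})$ per update, which is $\bigO(\tau^{1+\mu})$. A read takes $\bigO(\tau^\mu+\tau^{0.6-\mu}\tau^{0.1})=\bigO(\tau^\mu)$ time. So $\mu$ is admissible.
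\end{proof}

\end{document}
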